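\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HL}{\mathsf{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}_{\mathsf{SMHR}}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\title{Instance-Optimal Adaptive Location Estimation via\\ a Second-Moment Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How well the center of a symmetric density can be estimated depends strongly on the shape of the density. Wang and Gao recently proved that one estimator, with no knowledge of the shape, attains Le Cam's two-point rate for every symmetric log-concave density, and more generally for every symmetric unimodal density with a monotone hazard rate.

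We give a short proof of their theorem. A median over independent blocks reduces it to a constant failure probability, where second moments suffice. The Efron--Stein inequality bounds the variance of a weighted average of mid-summaries in terms of the hazard rate, and a pointwise bound on the likelihood ratio does the same for the Hellinger divergence. The two bounds match. The argument does not use unimodality, so that assumption can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

In the symmetric location model, the observations $X_1,\dots,X_n$ are independent with density $f_\mu=f(\cdot-\mu)$, where $f$ is even. The task is to estimate $\mu\in\R$ with failure probability at most $\delta$. An estimator with error below $r$ can tell $f_0$ from $f_{2r}$, so the natural benchmark is the inverse Hellinger modulus
\begin{equation}\label{eq:omega}
\omega_f(t)=\sup\big\{r\ge 0:\ \HL^2(f_0,f_{2r})\le t\big\},\qquad t\in[0,1].
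\end{equation}
With $t$ a small constant multiple of $\log(1/\delta)/n$, this is Le Cam's two-point lower bound, and it applies even when $f$ is known. For fixed $\delta$, its order is $n^{-1/2}$ for Laplace noise, $(n\log n)^{-1/2}$ for triangular noise, and $n^{-1}$ for uniform noise.

Wang and Gao \cite{WG} showed that a single estimator meets this benchmark over a large class of unknown shapes. They write their estimator as a function of independent exponential variables, truncate that function, and compute its Lipschitz constant in each coordinate. They then sum these constants with a Toeplitz bound and apply a Bernstein-type inequality. A separate dyadic analysis of the score connects the resulting error to $\omega_f$. We ask:
\begin{quote}\itshape
Does the instance-optimal rate, with the right dependence on $\delta$, already follow from a variance bound?
\end{quote}

It does. Let $F$ be the distribution function of $f$, let $S=1-F$, and let $h=f/S$ be the hazard rate. We work with the symmetric densities of monotone hazard rate:
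\begin{align*}
\cF=\big\{f\text{ an even density}:\ &\{f>0\}=(-c,c)\text{ for some }c\in(0,\infty],\\
&h\text{ is non-decreasing on }(-c,c)\big\}.
\end{align*}
The values of a density at the endpoints of its support play no role, and we always set them to zero.

\begin{Theorem}\label{thm:main}
Let $C=2\cdot10^9$. For every $\delta\in(0,1/3]$ and $n\ge C\log(1/\delta)$, there is an estimator $\widehat\mu_\delta$, depending only on $\delta$ and the data, such that
\[
\Prob_{X_1,\dots,X_n\sim f_\mu}\left(|\widehat\mu_\delta-\mu|\le\omega_f\Big(\frac{C\log(1/\delta)}{n}\Big)\right)\ge1-\delta
\]
for all $\mu\in\R$ and all $f\in\cF$. In particular, this holds for every symmetric log-concave density and for every symmetric unimodal density with a monotone hazard rate.
\end{Theorem}

The last sentence is Theorem~1 of \cite{WG} in full. We have not optimized $C$. Three observations make the proof short.

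\paragraph{A pointwise Hellinger bound.}
A monotone hazard rate traps the likelihood ratio $f(x+2r)/f(x)$ between two ratios of tail probabilities. This bounds the Hellinger integrand directly, for shifts of every size and without differentiating $f$.

\paragraph{A variance bound with no cross terms.}
The derivative of $\sum_i\lambda_iX_{(i)}$ in one observation is the weight of that observation's rank. The Efron--Stein inequality therefore gives a variance bound that is diagonal in $\lambda$. It has the right order once the weight is spread over consecutive ranks, in place of the dyadic ranks of \cite{WG}. No correlation between order statistics has to be estimated.

\paragraph{High confidence at no cost.}
The benchmark depends on $(n,\delta)$ only through $n/\log(1/\delta)$. So we lose only a constant by splitting the sample into about $\log(1/\delta)$ blocks and taking a median. Within a block, Chebyshev's inequality is enough.

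\subsection{Notation}
For densities $g,g'$, put $\HL^2(g,g')=\frac12\int(\sqrt g-\sqrt{g'})^2$. Logarithms are natural. For $f\in\cF$, the function $F$ is a continuous increasing bijection from $(-c,c)$ to $(0,1)$, and $q$ denotes its inverse. A sample of size $m$ has order statistics $X_{(1)}\le\dots\le X_{(m)}$ and mid-summaries $M_i=(X_{(i)}+X_{(m+1-i)})/2$. Ties have probability zero, and estimators may be defined arbitrarily when they occur.

\subsection{Related Work}

\paragraph{Adaptation to an unknown symmetric shape.}
The asymptotic theory goes back to Stein \cite{Stein} and Stone \cite{Stone}. Jaeckel \cite{Jaeckel} and Sacks \cite{Sacks} combined order statistics with data-dependent weights. In finite samples, Compton and Valiant \cite{CV} attained the two-point rate up to polylogarithmic factors for mixtures of symmetric log-concave densities with a common center.

The closest work is \cite{WG}, which contains the only earlier proof of the logarithm-free result that we know. We take from it the design of the estimator: average the mid-summaries, with inverse squared quantile gaps from a hold-out sample as weights. We also follow it in comparing the error and the Hellinger divergence through one functional of the quantiles, and Lemma~\ref{lem:scale} is a version of its observation that $f$ is nearly constant between comparable quantiles. We use none of its results. The estimator of \cite{WG} has the advantage of needing $O(\log n)$ time after sorting, where ours needs $O(n)$. That paper also proves a lower bound on the Hellinger divergence, which the theorem does not require and which we do not revisit.

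\paragraph{Hazard rates and order statistics.}
Boucheron and Thomas \cite{BT12,BT15} used the Efron--Stein inequality and the exponential Poincar\'e inequality to bound variances of order statistics through the hazard rate. Lemma~\ref{lem:variance} applies this idea to a weighted sum. Its one-dimensional ingredient is the Poincar\'e inequality for the two-sided exponential law after a change of variables, and we repeat the proof by integration by parts from \cite{BL}. The laws in $\cF$ are bi-log-concave in the sense of \cite{DKW}, and inequality \eqref{eq:shape} below restates that property.

\paragraph{Classical probabilistic tools.}
The martingale behind Lemma~\ref{lem:gaps} is standard in the theory of uniform order statistics; see \cite{SW}. Raising the confidence level with a median goes back to \cite{NY,JVV}. The three textbook inequalities that we use without proof are stated in Appendix~\ref{app:aux}.

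\section{A Hazard-Based Bound for Le Cam's Two-Point Rate}\label{sec:hellinger}

Fix $f\in\cF$. For $x\in(-c,c)$ and $y\ge x$, we have
\begin{equation}\label{eq:shape}
\frac{S(y)}{S(x)}\le\frac{f(y)}{f(x)}\le\frac{F(y)}{F(x)}.
\end{equation}
Indeed, for $y<c$ these inequalities say $h(x)\le h(y)$ and $h(-y)\le h(-x)$, while for $y\ge c$ we have $f(y)=S(y)=0$.

Define the \emph{local scale} of $f$ at level $u\in(0,1)$ by
\[
\sigma(u)=\frac{\min\{u,1-u\}}{f(q(u))}=\frac1{h(|q(u)|)}.
\]

\begin{Lemma}\label{lem:scale}
The function $\sigma$ is symmetric about $1/2$ and non-decreasing on $(0,1/2]$. Moreover,
\[
\sigma(u)\le\sigma(v)\max\{1,2u/v\}\qquad\text{for all }u\in(0,1),\ v\in(0,1/2].
\]
\end{Lemma}

From now on, $m$ is an integer with $m+1\ge384$. Set
\[
p_i=\frac i{m+1},\qquad \cI=\Big\{i\in\mathbb Z:\ 32\le i\le\frac{m+1}{12}\Big\},\qquad \sigma_i=\sigma(p_i),\qquad J=\sum_{i\in\cI}\frac1{\sigma_i^2}.
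\]
The set $\cI$ is nonempty, so $0<J<\infty$. The number $J$ plays the role of the Fisher information in $m$ observations.

\begin{Proposition}\label{prop:hellinger}
For every $r\ge0$,
\[
\HL^2(f_0,f_{2r})\le\int_0^1\min\Big\{1,\frac{16r^2}{\sigma^2(u)}\Big\}\dif u\le\frac{384+192\,r^2J}{m+1}.
\]
\end{Proposition}

Both statements are proved in Appendix~\ref{app:hellinger}. By Proposition~\ref{prop:hellinger}, an error of order $J^{-1/2}$ is instance-optimal at constant confidence. As an illustration, on $(0,1/2]$ the standard Laplace density has $\sigma(u)=1$, and the triangular and uniform densities on $(-1,1)$ have $\sigma(u)=\sqrt{u/2}$ and $\sigma(u)=2u$. The corresponding orders of $J$ are $m$, $m\log m$ and $m^2$, in agreement with the rates in the introduction.

\section{Estimation by Weighting Consecutive Mid-Summaries}\label{sec:estimator}

We first bound the mean squared error for fixed weights. We then learn the weights from a second sample and raise the confidence level.

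\subsection{A Variance Bound for Fixed Weights}

\begin{Lemma}\label{lem:variance}
Let $M_i$ be the mid-summaries of $m$ independent observations from $f_\mu$. For any deterministic weights $(\lambda_i)_{i\in\cI}$ with sum $1$,
\[
\E\Big(\sum_{i\in\cI}\lambda_iM_i-\mu\Big)^2\le24\sum_{i\in\cI}\lambda_i^2\sigma_i^2.
\]
\end{Lemma}

The proof is in Appendix~\ref{app:estimator}. The lemma lets us treat the $M_i$ as if they were independent measurements of $\mu$ with variances $24\sigma_i^2$. The inverse-variance weights $\lambda_i=\sigma_i^{-2}/J$ give mean squared error at most $24/J$, which is the order we need. It remains to learn the $\sigma_i$ up to constant factors.

\subsection{The Estimator and Its Finite-Sample Analysis}

\paragraph{Step 1. Reading the local scales from a hold-out sample.}
Let $X'_1,\dots,X'_m$ be a second, independent sample from $f_\mu$, and put
\[
D_i=X'_{(4i)}-X'_{(i)},\qquad i\in\cI.
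\]
One maximal inequality controls all these gaps together; see Appendix~\ref{app:estimator}.

\begin{Lemma}\label{lem:gaps}
With probability at least $7/8$, we have $\sigma_i/4\le D_i\le11\sigma_i$ for all $i\in\cI$.
\end{Lemma}

\paragraph{Step 2. Estimation at constant confidence.}
From the $2m$ observations, form
\begin{equation}\label{eq:block}
\widetilde\mu=\frac1W\sum_{i\in\cI}\frac{M_i}{D_i^2},\qquad\text{where } W=\sum_{i\in\cI}\frac1{D_i^2}.
\end{equation}

\begin{Proposition}\label{prop:block}
With $r=610\,J^{-1/2}$, we have $\Prob(|\widetilde\mu-\mu|>r)\le1/4$.
\end{Proposition}

\begin{proof}
Condition on a hold-out sample $X'$ that satisfies the bounds of Lemma~\ref{lem:gaps}. Then $\sigma_i^2\le16D_i^2$ and $W\ge J/121$, so Lemma~\ref{lem:variance} gives
\[
\E\big[(\widetilde\mu-\mu)^2\mid X'\big]\le\frac{24}{W^2}\sum_{i\in\cI}\frac{\sigma_i^2}{D_i^4}\le\frac{24\cdot16}{W}\le\frac{24\cdot16\cdot121}{J}\le\frac{r^2}8.
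\]
By Chebyshev's inequality, the conditional failure probability is at most $1/8$. The remaining hold-out samples have probability at most $1/8$.
\end{proof}

\paragraph{Step 3. Taking a median.}
Put $K=\lceil8\log(1/\delta)\rceil$ and $m=\lfloor n/(2K)\rfloor$. Compute \eqref{eq:block} on each of $K$ disjoint blocks of $2m$ observations, and let $\widehat\mu_\delta$ be the median of the $K$ results. This rule does not involve $f$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\log(1/\delta)\ge1$, we have $K\le9\log(1/\delta)$, and therefore
\[
m+1>\frac{n}{18\log(1/\delta)}\ge384.
\]
Let $r=610\,J^{-1/2}$. If $|\widehat\mu_\delta-\mu|>r$, then at least $K/2$ block estimates lie outside $[\mu-r,\mu+r]$. By Proposition~\ref{prop:block} and Hoeffding's inequality, this has probability at most $e^{-K/8}\le\delta$. On the other hand, Proposition~\ref{prop:hellinger} gives
\[
\HL^2(f_0,f_{2r})\le\frac{384+192\cdot610^2}{m+1}\le\frac{10^8}{m+1}\le\frac{C\log(1/\delta)}n.
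\]
Hence $r\le\omega_f(C\log(1/\delta)/n)$ by \eqref{eq:omega}. The last sentence of the theorem follows from the two inclusions checked in Section~\ref{sec:classes}.
\end{proof}

\section{Extension beyond Log-Concave and Unimodal Densities}\label{sec:classes}

The class $\cF$ contains both classes treated in \cite{WG}. If $f$ is symmetric and either unimodal or log-concave, then $\{f>0\}$ is a symmetric interval. So a symmetric unimodal density with a monotone hazard rate lies in $\cF$ by definition. If $f$ is log-concave, then $f(x+t)/f(x)$ is non-increasing in $x\in(-c,c)$ for each $t\ge0$. The same is then true of $1/h(x)=\int_0^\infty f(x+t)/f(x)\dif t$, so symmetric log-concave densities lie in $\cF$ as well.

The class is strictly larger than both. The density $f(x)=(4+|x|)/9$ on $(-1,1)$ is not unimodal. Its hazard rate is continuous, and it increases on $[0,1)$ because $f$ does. On $(-1,0)$ we have $h\ge f\ge4/9$, so $(\log h)'=f'/f+h\ge-1/4+4/9>0$. Thus $f\in\cF$.

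\appendix

\section{Proofs for the Hellinger Bound}\label{app:hellinger}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
The first sentence holds because $|q|$ is symmetric about $1/2$ and decreasing on $(0,1/2]$. It gives $\sigma(u)\le\sigma(v)$ for $u\le v$. For $v<u\le1/2$, the left half of \eqref{eq:shape} gives $f(q(u))/f(q(v))\ge(1-u)/(1-v)\ge1/2$, so $\sigma(u)\le(2u/v)\sigma(v)$. For $u>1/2$, apply these two cases to $1-u<u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hellinger}]
Let $A=\{x:f(x+2r)<f(x)\}$, and on $A$ put $\rho(x)=f(x+2r)/f(x)\in[0,1)$. The reflection $x\mapsto-x-2r$ exchanges $f(x)$ and $f(x+2r)$. Hence
\[
\HL^2(f_0,f_{2r})=\frac12\int_\R\Big(\sqrt{f(x)}-\sqrt{f(x+2r)}\Big)^2\dif x=\int_A\big(1-\sqrt{\rho(x)}\big)^2f(x)\dif x.
\]
For $x\in A$, the left half and then the right half of \eqref{eq:shape} give
\[
1-\sqrt{\rho(x)}\le1-\rho(x)\le1-\frac{S(x+2r)}{S(x)}=\frac1{S(x)}\int_x^{x+2r}f(y)\dif y\le\frac{2rf(x)}{S(x)F(x)}.
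\]
Since $SF\ge\frac12\min\{S,F\}$, the right side is at most $4r/\sigma(F(x))$. Also $0\le1-\sqrt{\rho}\le1$. Substituting $u=F(x)$ proves the first inequality.

By Lemma~\ref{lem:scale}, the function $g(u)=\min\{1,16r^2/\sigma^2(u)\}$ is symmetric about $1/2$ and non-increasing on $(0,1/2]$. The interval $(0,1/12]$ is covered by $(0,p_{32}]$ and the intervals $[p_i,p_{i+1}]\subset(0,1/2]$ with $i\in\cI$. Therefore
\[
\int_0^1g\le12\int_0^{1/12}g\le\frac{12}{m+1}\Big(32+\sum_{i\in\cI}g(p_i)\Big)\le\frac{384+192\,r^2J}{m+1}.\qedhere
\]
\end{proof}

\section{Remaining Proofs for the Estimator}\label{app:estimator}

Each of the two lemmas concerns a single sample of size $m$, which we call $X_1,\dots,X_m$. Put $Z_l=X_l-\mu$ and $U_l=F(Z_l)$. The $U_l$ are independent and uniform on $(0,1)$, and $Z_{(i)}=q(U_{(i)})$ almost surely. The law of $U_{(i)}$ is $\mathrm{Beta}(i,m+1-i)$, with mean $p_i$ and variance $p_i(1-p_i)/(m+2)$. Thus $\xi_i=U_{(i)}/p_i$ satisfies
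\begin{equation}\label{eq:beta}
\E\xi_i=1,\qquad\Var\xi_i\le1/i.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
We first show that every Lipschitz function $\varphi:\R\to\R$ satisfies
\begin{equation}\label{eq:hardy}
\Var\varphi(Z_1)\le\E\big(\varphi(Z_1)-\varphi(0)\big)^2\le4\E\big[\varphi'(Z_1)^2\sigma^2(U_1)\big].
\end{equation}
We may assume $\varphi(0)=0$. For $0<b<c$, integration by parts, the identity $S=f/h$ and the Cauchy--Schwarz inequality give
\[
\int_0^b\varphi^2f=-\varphi(b)^2S(b)+2\int_0^b\varphi\varphi'S\le2\Big(\int_0^b\varphi^2f\Big)^{1/2}\Big(\int_0^b(\varphi'/h)^2f\Big)^{1/2}.
\]
So $\int_0^b\varphi^2f\le4\int_0^b(\varphi'/h)^2f$. Let $b\uparrow c$ and add the same inequality for $x\mapsto\varphi(-x)$. This proves \eqref{eq:hardy}, since $\sigma(U_1)=1/h(|Z_1|)$. As $\sigma\le\sigma(1/2)$, the case $\varphi(x)=x$ also shows that $\E Z_1^2<\infty$.

Now let $L(z)=\sum_{i\in\cI}\lambda_iz_{(i)}$ for $z\in\R^m$, and put $\lambda_i=0$ for $i\notin\cI$. The variable $L(Z)$ is square-integrable. As a function of $z_l$ alone, $L$ is continuous and piecewise linear, with slope $\lambda_i$ while $z_l$ has rank $i$. Apply the Efron--Stein inequality, use \eqref{eq:hardy} in each coordinate, and reorder the sum by rank:
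\[
\Var L(Z)\le4\E\sum_{l=1}^m\lambda_{\operatorname{rank}(Z_l)}^2\,\sigma^2(U_l)=4\sum_{i\in\cI}\lambda_i^2\E\sigma^2(U_{(i)}).
\]
For $i\in\cI$, Lemma~\ref{lem:scale} and \eqref{eq:beta} give $\E\sigma^2(U_{(i)})\le\sigma_i^2(1+4\E\xi_i^2)\le6\sigma_i^2$. Hence $\Var L(Z)\le24\sum_{i\in\cI}\lambda_i^2\sigma_i^2$. Finally,
\[
\sum_{i\in\cI}\lambda_iM_i-\mu=\frac{L(Z)-L(-Z)}2.
\]
Since $f$ is even, $L(Z)$ and $L(-Z)$ have the same law. The right side therefore has mean zero and variance at most $\Var L(Z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gaps}]
Given $U_{(i+1)},\dots,U_{(m)}$, the variable $U_{(i)}$ is distributed as the maximum of $i$ independent uniform points in $(0,U_{(i+1)})$. Its conditional mean is thus $\frac i{i+1}U_{(i+1)}$, which says that $\xi_m,\xi_{m-1},\dots,\xi_{32}$ is a martingale. By Kolmogorov's maximal inequality and \eqref{eq:beta},
\[
\Prob\Big(\max_{32\le i\le m}|\xi_i-1|\ge\frac12\Big)\le4\Var\xi_{32}\le\frac18.
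\]
Work outside this event. Fix $i\in\cI$ and write $p=p_i$. Then $U_{(i)}\in[p/2,3p/2]$ and $U_{(4i)}\in[2p,6p]$, with $6p\le1/2$. The substitution $u=F(x)$ gives
\[
D_i=q(U_{(4i)})-q(U_{(i)})=\int_{U_{(i)}}^{U_{(4i)}}\frac{\dif u}{f(q(u))}=\int_{U_{(i)}}^{U_{(4i)}}\frac{\sigma(u)}u\dif u.
\]
We bound the integrand with Lemma~\ref{lem:scale}. The range of integration contains $[3p/2,2p]$, where the integrand is at least $\sigma_i/(2p)$. Hence $D_i\ge\sigma_i/4$. The range lies within $[p/2,6p]$, where the integrand is at most $2\sigma_i/p$. Hence $D_i\le11\sigma_i$.
\end{proof}

\section{Auxiliary Results}\label{app:aux}

We used the following classical inequalities.

\begin{enumerate}
\item \emph{Efron--Stein} \cite[Theorem~3.1]{BLM}. If $T$ is a square-integrable function of independent variables $Z_1,\dots,Z_m$, then $\Var T\le\sum_{l=1}^m\E\Var\big(T\mid(Z_j)_{j\ne l}\big)$.
\item \emph{Kolmogorov's maximal inequality}, in its martingale form \cite{Doob}. If $N_1,\dots,N_k$ is a square-integrable martingale and $a>0$, then $\Prob(\max_j|N_j|\ge a)\le\E N_k^2/a^2$.
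\item \emph{Hoeffding} \cite[Theorem~2.8]{BLM}. If $B$ is a sum of $K$ independent variables with values in $[0,1]$ and $t\ge0$, then $\Prob(B\ge\E B+Kt)\le e^{-2Kt^2}$.
\end{enumerate}

\begin{thebibliography}{DKW17}

\bibitem[BL97]{BL} S.~Bobkov and M.~Ledoux. Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution. \emph{Probab. Theory Related Fields}, 107:383--400, 1997.

\bibitem[BLM13]{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem[BT12]{BT12} S.~Boucheron and M.~Thomas. Concentration inequalities for order statistics. \emph{Electron. Commun. Probab.}, 17(51):1--12, 2012.

\bibitem[BT15]{BT15} S.~Boucheron and M.~Thomas. Tail index estimation, concentration and adaptivity. arXiv:1503.05077, 2015.

\bibitem[CV25]{CV} S.~Compton and G.~Valiant. Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730, 2025.

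\bibitem[DKW17]{DKW} L.~D\"umbgen, P.~Kolesnyk, and R.~A. Wilke. Bi-log-concave distribution functions. \emph{J. Statist. Plann. Inference}, 184:1--17, 2017.

\bibitem[Doo53]{Doob} J.~L. Doob. \emph{Stochastic Processes}. Wiley, 1953.

\bibitem[Jae71]{Jaeckel} L.~A. Jaeckel. Some flexible estimates of location. \emph{Ann. Math. Statist.}, 42:1540--1552, 1971.

\bibitem[JVV86]{JVV} M.~R. Jerrum, L.~G. Valiant, and V.~V. Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.}, 43:169--188, 1986.

\bibitem[NY83]{NY} A.~S. Nemirovsky and D.~B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem[Sac75]{Sacks} J.~Sacks. An asymptotically efficient sequence of estimators of a location parameter. \emph{Ann. Statist.}, 3:285--298, 1975.

\bibitem[Ste56]{Stein} C.~Stein. Efficient nonparametric testing and estimation. In \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, volume~1, pages 187--195, 1956.

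\bibitem[Sto75]{Stone} C.~J. Stone. Adaptive maximum likelihood estimators of a location parameter. \emph{Ann. Statist.}, 3:267--284, 1975.

\bibitem[SW86]{SW} G.~R. Shorack and J.~A. Wellner. \emph{Empirical Processes with Applications to Statistics}. Wiley, 1986.

\bibitem[WG26]{WG} Q.~Wang and C.~Gao. Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749, 2026.

\end{thebibliography}

\end{document}
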